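\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\gm}{\mathsf{gm}}
\newcommand{\Cor}{\mathsf{Cor}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
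\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}

\title{Closed Points in Motivic Tensor-Triangular Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the closed points of the Balmer spectrum of the whole category of geometric Voevodsky motives with $\F_p$-coefficients, over any field $k$ of characteristic different from $p$. We prove that there are exactly $2^\kappa$ of them, where $\kappa=\max(|k|,\aleph_0)$, and that a closed subspace of the spectrum maps continuously onto the Cantor cube $\{0,1\}^\kappa$. In particular this holds over the complex numbers, where there is only one isotropic point. It follows that no finite family of mod $p$ realisations is conservative, over any base field. The main step is a Nullstellensatz: every pattern of vanishing among direct summands of motives of curves which occurs at some point of the spectrum also occurs at a closed point. We deduce it from a construction of Koszul objects out of the symmetric powers of a curve.
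\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Balmer spectrum of Voevodsky's category $\DM_\gm(k;\F_p)$ records which motives can be built from which by cones, retracts and tensor products \cite{Bal05}. Its determination is the central problem of motivic tensor-triangular geometry. A motive is zero precisely when it vanishes at every closed point of this space, so the first thing to ask is the following.

\begin{center}
\emph{What are the closed points of $\Spc(\DM_\gm(k;\F_p))$?}
\end{center}

The spectrum has been computed for several subcategories. Gallauer treated Tate motives over algebraically closed fields \cite{Gal19}, Balmer--Gallauer treated Artin motives \cite{BG25a,BG25b}, and Schemeil treated real quadrics \cite{Sch26}. Schemeil--Sparks \cite{SS26}, whose work is the starting point of ours, treated Tate and Artin--Tate motives over all fields of characteristic different from $p$. In these examples, different closed points are told apart by the varieties whose motives they contain. If the base field is algebraically closed, the Artin--Tate spectrum has two points, one of which is closed.

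For the whole category, Vishik attached an \emph{isotropic point} $a_E$ to each extension $E$ of a field $k$ of characteristic zero \cite[Theorem 5.13]{Vis24}. It depends only on which smooth projective $k$-varieties acquire a zero-cycle of degree prime to $p$ over $E$, so an algebraically closed field has just one isotropic point. At the prime $2$, Vishik proved that isotropic points are closed \cite{Vis25}. He had observed earlier that isotropic realisations are not jointly conservative \cite[Example 2.13]{Vis22}, so there is at least one further closed point. They are jointly conservative on a large subcategory of geometrically split motives, by work of De Clercq--Tanania \cite{DT26}.

We show that over every field there are as many closed points as cardinality permits. The new points are detected by the middle motives of curves of genus $p$, and the motive of every smooth projective variety is non-zero at all of them.

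\subsection{Closed points}
Throughout the paper, $k$ is a field, $p\neq\operatorname{char}(k)$ is a prime, and
\[\kappa=\max(|k|,\aleph_0).\]

\begin{theoremA}
The space $\Spc(\DM_\gm(k;\F_p))$ has exactly $2^\kappa$ closed points. More precisely, it has a closed subspace $Z$ with the following properties.
\begin{enumerate}
\item There is a continuous surjection $Z\to\{0,1\}^\kappa$, where $\{0,1\}$ is discrete.
\item We have $Z\subseteq\supp(M(X))$ for every non-empty smooth projective $k$-scheme $X$. In particular, if $\operatorname{char}(k)=0$, at most one point of $Z$ is isotropic.
\end{enumerate}
\end{theoremA}

Thus there are $2^{\aleph_0}$ closed points over a finite field, over its algebraic closure, and over $\overline\Q$. Over $\mathbb{C}$ there are $2^{2^{\aleph_0}}$. The same count holds with integral coefficients, above each prime $p\neq\operatorname{char}(k)$ (Corollary \ref{cor:integral}).

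With rational coefficients, a single classical realisation is conjectured to be conservative. With finite coefficients the \'etale realisation is not, since it kills the cone of the Bott element. The next result shows that adding finitely many other cohomology theories cannot repair this. Call a non-zero tt-category \emph{local} if a tensor product of two non-zero objects is always non-zero. The derived category of a field and the bounded derived category of a Tannakian category are examples.

\begin{corollaryB}
There are non-zero motives $X_1,X_2,\ldots\in\DM_\gm(k;\F_p)$ with $X_i\otimes X_j=0$ for all $i\neq j$. Consequently, no finite family of tt-functors from $\DM_\gm(k;\F_p)$ to local tt-categories is jointly conservative, and $\Spc(\DM_\gm(k;\F_p))$ is never Noetherian.
\end{corollaryB}

The last assertion was obtained in \cite[Corollary E]{SS26} for $p=2$ and fields with infinitely many orderings.

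\subsection{A Nullstellensatz for motives of curves}
A prime of a rigid tt-subcategory always lifts to a prime of $\DM_\gm(k;\F_p)$, so points are fairly easy to produce. But distinct points may all specialise to one closed point. To keep closed points apart one needs non-zero motives whose tensor product is zero. Our second theorem provides them.

By a \emph{curve motive} we mean a direct summand of the motive of a smooth projective geometrically connected curve.

\begin{theoremC}
To each curve motive $V$ over $k$ one can attach a motive $A_V\in\DM_\gm(k;\F_p)$ such that the following holds. For all curve motives $V_1,\dots,V_r$ and every Chow motive $M$,
\[A_{V_1}\otimes\dots\otimes A_{V_r}\otimes M=0\quad\Longleftrightarrow\quad M\in\ideal{V_1,\dots,V_r}.\]
\end{theoremC}

\begin{corollaryD}
For every point $\mathcal P\in\Spc(\DM_\gm(k;\F_p))$ there is a closed point $\mathcal Q$ such that
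\begin{enumerate}
\item every curve motive in $\mathcal P$ lies in $\mathcal Q$;
\item every Chow motive in $\mathcal Q$ lies in $\mathcal P$.
\end{enumerate}
\end{corollaryD}

We outline the proofs. Let $U$ be a smooth affine curve. The finite correspondences which remove $i$ points from a divisor make the motives of the symmetric powers of $U$ into a module over a divided power algebra. The cohomology of this module is computed, in each degree, by a bounded complex of correspondences. If $U$ has a rational point, this complex vanishes in large degrees by Riemann--Roch. On the other hand, it carries a class which can only die on motives built from the smooth compactification $Y$ of $U$. This gives a geometric motive which annihilates $M(Y)$ and as few other Chow motives as possible.

Now let $V$ be a summand of $M(C)$. Its projector is a divisor class on the surface $C\times C$. We take for $Y$ the generic curve in a very ample linear system representing this class modulo $p$. It is defined over a purely transcendental extension of $k$, and on Chow motives coming from $k$ it generates the same ideal as $V$. Spreading out and pushing forward to $k$ gives $A_V$.

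For Theorem A we then need $\kappa$ curve motives with no relations among the ideals they generate. We find countably many over finite fields, by prescribing Frobenius modulo $p$ and making its eigenvalues multiplicatively independent. All other fields are reached by specialisation.

\subsection{Relation to earlier work}
The use of generic divisors to represent cycles modulo $p$ is due to Vishik \cite{Vis22}. So is the idea of detecting closed points by spreading out motives from function fields, which he applies to Rost motives of Pfister quadrics \cite{Vis25}. For $p=2$ in characteristic zero, his results already imply that $\DM_\gm(k;\F_2)$ is not local. The complexes of Section \ref{sec:koszul} take the place of Rost motives. They exist at every prime and in every characteristic, and their construction does not use the norm residue theorem. They are one-dimensional analogues of the Koszul objects of \cite{BG25a}. The splitting in Lemma \ref{lem:splitting} is a form of the Steenrod--Dold splitting \cite{Dol62}, and related operators on symmetric powers of curves are studied in \cite{MP10}. Our treatment of Frobenius eigenvalues follows the method of Chavdarov and Kowalski \cite{Cha97,Kow08}.

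We do not determine the whole spectrum, nor do we classify all of its closed points.

\section{Preliminaries}

\subsection{The spectrum}
Let $\mathcal K$ be an essentially small rigid tt-category. We use the following facts from \cite{Bal05}. The space $\Spc(\mathcal K)$ of prime tt-ideals is quasi-compact, and each of its non-empty closed subsets contains a closed point. The sets $\supp(a)=\{\mathcal P\mid a\notin\mathcal P\}$ are closed and satisfy $\supp(a\otimes b)=\supp(a)\cap\supp(b)$. By rigidity, $\supp(a)$ is empty only if $a=0$. Together these give the following lemma.

\begin{lemma}\label{lem:fip}
Let $(a_i)_{i\in I}$ be objects of $\mathcal K$ such that $\bigotimes_{i\in J}a_i\neq0$ for every finite subset $J\subseteq I$. Then $\bigcap_{i\in I}\supp(a_i)$ contains a closed point of $\Spc(\mathcal K)$.
\end{lemma}

\subsection{Motives}
Until Section \ref{sec:integral}, all motives have $\F_p$-coefficients, and we drop these from the notation. Motives are covariant in the variety. We write $\Ch=\operatorname{CH}/p$ and $M\{n\}=M(n)[2n]$. We use the following standard properties of $\DM$ over fields $K$ of characteristic different from $p$ and over smooth $K$-schemes \cite{Voe00,CD15,CD19}.

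\begin{itemize}
\item[(M1)] The category $\DM_\gm(K)$ is rigid and idempotent complete, and is unchanged by purely inseparable extensions of $K$. It receives a tt-functor from the bounded homotopy category of the category $\Cor(K)$ of finite correspondences between smooth schemes.
\item[(M2)] Chow motives form a full subcategory of $\DM_\gm(K)$, and $\Hom(M,M'[i])=0$ for Chow motives $M,M'$ and $i>0$.
\item[(M3)] If $f:T\to\Spec(K)$ is smooth of finite type, then $f^*$ has a left adjoint $f_\#$. It preserves compact objects and satisfies base change and the projection formula. In particular it takes external products to tensor products.
\item[(M4)] If $T$ is smooth and integral, then $\DM_\gm(K(T))$ is the $2$-colimit of the categories of compact motives over the non-empty open subschemes of $T$. Likewise $\DM_\gm(\overline K)$ is the $2$-colimit of the categories $\DM_\gm(K')$ for $K'/K$ finite separable.
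\end{itemize}

\subsection{Ideals of Chow motives}
For Chow motives $M,V_1,\dots,V_r$ we write
\[M\prec(V_1,\dots,V_r)\]
if $M$ is a direct summand of $\bigoplus_jV_j\otimes X_j$ for some Chow motives $X_j$. This property passes from $M$ to its summands and to $M\otimes X$. Every morphism $V_j\otimes X_j\to M$ factors through $V_j\otimes V_j^\vee\otimes M$. Hence the property is equivalent to the existence of a section of the evaluation morphism
\begin{equation}\label{eq:evaluation}
\bigoplus_jV_j\otimes V_j^\vee\otimes M\longrightarrow M.
\end{equation}
Since $\End(\unit)=\F_p$ is a field, $\unit\prec(V_1,\dots,V_r)$ holds if and only if some $V_j$ has an endomorphism of non-zero trace.

For a smooth projective geometrically connected curve $C$ with a rational point, we write $M(C)=\unit\oplus h_1(C)\oplus\unit\{1\}$. Up to isomorphism, $h_1(C)$ does not depend on the point.

\begin{lemma}\label{lem:specialisation}
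Let $B$ be an integral scheme of finite type over a field of characteristic different from $p$, or over $\Z[1/p]$. Let $S$ and $T$ be finite sets, and let $(C_i)_{i\in S\cup T}$ be smooth projective curves over $B$ with geometrically connected fibres. If the relation
\[\bigotimes_{i\in T}h_1(C_i)\prec(h_1(C_j))_{j\in S}\]
holds over some algebraically closed extension of the function field of $B$, then it holds at every geometric point of $B$.
\end{lemma}

\begin{proof}
A section of \eqref{eq:evaluation} is given by cycles on products of the curves. These cycles, and a point on each curve, are defined over a finitely generated extension $L$ of the function field. Given $b\in B$, a finite chain of discrete valuation rings over $B$ leads from $L$ to a finite extension of the residue field of $b$. Specialisation of cycles along these rings is compatible with composition of correspondences \cite[\S20.3]{Ful98}, so it carries a section to a section.
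\end{proof}

\section{Koszul objects for curves}\label{sec:koszul}

In this section $K$ is any field of characteristic different from $p$. For a smooth projective $K$-scheme $Y$, let $\epsilon_Y:M(Y)\to\unit$ be induced by the structure morphism.

\begin{definition}\label{def:split}
A morphism $c:\unit\to N$ in $\DM_\gm(K)$ is \emph{split modulo $Y$} if there are a bounded complex
\[R=(\cdots\to R^{-2}\to R^{-1}\to R^0)\]
of smooth projective schemes in $\Cor(K)$ and a morphism $N\to R$ in $\DM_\gm(K)$ such that
\begin{enumerate}
\item $R^0=\Spec(K)$, and the composite $\unit\to N\to R$ is the inclusion of $R^0$;
\item the differential $M(R^{-1})\to\unit$ factors through $\epsilon_Y$.
\end{enumerate}
\end{definition}

This property is stable under field extension. If $c$ and $c'$ are split modulo $Y$ and $Y'$, then $c\otimes c'$ is split modulo $Y\sqcup Y'$, as one sees from the complex $R\otimes R'$. If moreover $Y=Y'$, then $c\otimes c'$ is split modulo $Y$. The main result of this section is the following.

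\begin{theorem}\label{thm:koszul}
Let $Y$ be a smooth projective geometrically connected curve over $K$. There is a morphism $c:\unit\to N$ in $\DM_\gm(K)$ which is split modulo $Y$ and such that
\[N\otimes M(Y)=0.\]
\end{theorem}

We first record how the splitting condition will be used. We then define a complex for any module over a divided power algebra, and apply it to symmetric powers.

\begin{lemma}\label{lem:detect}
Let $c:\unit\to N$ be split modulo $Y$, and let $M$ be a Chow motive with $c\otimes\id_M=0$. Then $\epsilon_Y\otimes\id_M:M(Y)\otimes M\to M$ has a section.
\end{lemma}

\begin{proof}
Let $R'$ be the complex $\cdots\to R^{-2}\to R^{-1}$, with $R^{-1}$ placed in degree $0$. There is a distinguished triangle $R'\to\unit\to R\to R'[1]$. Its second morphism vanishes after tensoring with $M$, so $\id_M$ lifts to $R'\otimes M$. The cone of $M(R^{-1})\to R'$ is an iterated extension of the objects $M(R^{-i})[i-1]$ with $i\geq2$. By (M2), the lift therefore factors through $M(R^{-1})\otimes M$. Now use Definition \ref{def:split} (2).
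\end{proof}

\subsection{Divided power modules}
A \emph{$\partial$-module} in an additive $\F_p$-linear category is a family $B=(B_n)_{n\in\Z}$ of objects, zero for $n<0$, with morphisms $\partial_i:B_n\to B_{n-i}$ for $i\geq0$ satisfying
\begin{equation}\label{eq:divided}
\partial_0=\id,\qquad\partial_i\partial_j=\binom{i+j}{i}\partial_{i+j}.
\end{equation}
The operators $\partial_{p^a}$ commute with each other and satisfy $(\partial_{p^a})^p=0$. The basic example is $\F_p[x]$, graded by degree, with $\partial_i(x^n)=\binom nix^{n-i}$.

Put $w(2i)=pi$ and $w(2i+1)=pi+1$. For a finitely supported sequence $s=(s_0,s_1,\dots)$ of non-negative integers, put
\[\|s\|=\sum_{a\geq0}p^aw(s_a).\]
For $n\geq 0$, consider the multicomplex with $B_{n-\|s\|}$ in position $s$, whose differential raising $s_a$ by one is
\[\partial_{p^a}\ \text{ if $s_a$ is even},\qquad(\partial_{p^a})^{p-1}\ \text{ if $s_a$ is odd}.\]
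Let $N_n(B)$ be its total complex, with position $s$ in cohomological degree $\sum_as_a$. It has finitely many non-zero terms and is functorial in $B$.

\begin{lemma}\label{lem:polynomial}
The complex $N_n(\F_p[x])$ is contractible for $n>0$, and is $\F_p$ for $n=0$.
\end{lemma}

\begin{proof}
By Lucas' theorem, $\partial_{p^a}(x^n)=n_ax^{n-p^a}$, where $n_a$ is the $a$-th digit of $n$ in base $p$. So $\F_p[x]$ is the tensor product over $a\geq 0$ of the spaces $E_a$ spanned by $1,x^{p^a},\dots,x^{(p-1)p^a}$. The operator $\partial_{p^a}$ acts only on the factor $E_a$, and does so as a single Jordan block of size $p$. Hence $\bigoplus_nN_n(\F_p[x])$ is the tensor product of the complexes
\[E_a\xrightarrow{\ \partial_{p^a}\ }E_a\xrightarrow{\ (\partial_{p^a})^{p-1}\ }E_a\xrightarrow{\ \partial_{p^a}\ }\cdots.\]
The cohomology of each of these is spanned by $1$ in degree $0$. Only finitely many factors contribute for a given $n$, and the K\"unneth formula finishes the proof.
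\end{proof}

\begin{lemma}\label{lem:splitting}
Let $B$ be a $\partial$-module in an idempotent complete category. Suppose given morphisms $x:B_n\to B_{n+1}$ such that
\begin{equation}\label{eq:leibniz}
\partial_ix=x\partial_i+\partial_{i-1}\qquad\text{for all }i\geq1.
\end{equation}
Then $N_n(B)$ is homotopy equivalent to $\cone(x:B_{n-1}\to B_n)$.
\end{lemma}

\begin{proof}
Let $e=\sum_{i\geq0}(-x)^i\partial_i$. This sum is finite on each $B_n$. We claim that
\begin{equation}\label{eq:taylor}
e^2=e,\qquad ex=0,\qquad\partial_jx^ie=\binom ijx^{i-j}e,\qquad\sum_{i\geq0}x^ie\partial_i=\id,
\end{equation}
where the third expression is zero for $j>i$. Using \eqref{eq:divided} and \eqref{eq:leibniz}, each side can be rewritten as a homogeneous sum $\sum c_{ab}x^a\partial_b$ whose coefficients $c_{ab}\in\F_p$ do not depend on $B$. Such a sum acts as zero on $\F_p[x]$ only if all its coefficients vanish: apply it to $x^b$ for the least $b$ which occurs. It therefore suffices to check \eqref{eq:taylor} on $\F_p[x]$. There $e$ is evaluation at $0$, the first three identities are clear, and the last is Taylor's formula.

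Let $\overline B_n$ be the image of $e$ on $B_n$. By \eqref{eq:taylor}, the morphism $(x^i)_i:\bigoplus_i\overline B_{n-i}\to B_n$ is invertible, with inverse $(e\partial_i)_i$. It identifies $B$ with $\F_p[x]\otimes\overline B$, where $x$ and the $\partial_j$ act on the first factor. By Lemma \ref{lem:polynomial},
\[N_n(B)\cong\bigoplus_{j=0}^nN_{n-j}(\F_p[x])\otimes\overline B_j\simeq\overline B_n.\]
Finally, $x:B_{n-1}\to B_n$ is a split monomorphism with cokernel $\overline B_n$.
\end{proof}

\subsection{Symmetric powers}
Let $U$ be a non-empty open subscheme of the curve $Y$. Its symmetric power $U^{(n)}$ is smooth and parametrises effective divisors of degree $n$ on $U$. For $0\leq i\leq n$, the addition morphism $U^{(i)}\times U^{(n-i)}\to U^{(n)}$ is finite and flat. Its transpose, followed by the second projection, is a finite correspondence
\[\partial_i:U^{(n)}\longrightarrow U^{(n-i)}.\]
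It sends a reduced divisor to the formal sum of all divisors obtained from it by deleting $i$ points. An equality of finite correspondences can be checked at the geometric generic points of the source, so \eqref{eq:divided} follows by counting. Thus $(U^{(n)})_n$ is a $\partial$-module in $\Cor(K)$, and $U\subseteq Y$ induces a morphism of $\partial$-modules. We write $N_n(U)$ for the resulting complex and for its motive.

\begin{prop}\label{prop:vanishing}
Let $g$ be the genus of $Y$, let $D$ be a closed point of $Y$, and let $U=Y\setminus D$. Let $T$ be a smooth $K$-scheme of finite type with a morphism $u:T\to U$. Then
\[M(T)\otimes N_n(U)=0\qquad\text{for all }n\geq2g+\deg(D).\]
\end{prop}

\begin{proof}
Consider the $\partial$-module $B_n=T\times U^{(n)}$ and the morphisms $x(t,E)=(t,E+u(t))$. When $i$ points are deleted from $E+u(t)$, the point $u(t)$ is either kept or deleted. This proves \eqref{eq:leibniz}. Applying Lemma \ref{lem:splitting} in the idempotent completion of $\Cor(K)$, we find
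\[M(T)\otimes N_n(U)\simeq\cone\bigl(x:M(T\times U^{(n-1)})\to M(T\times U^{(n)})\bigr).\]

Let $J^n$ be the degree $n$ component of the generalised Jacobian of $Y$ with modulus $D$. This smooth scheme represents line bundles $\mathcal L$ of degree $n$ with a trivialisation along $D$ \cite[\S8.1]{BLR90}. A point of $U^{(n)}$ is the same as such a line bundle together with a section whose restriction to $D$ is $1$. If $n-\deg(D)>2g-2$, then $H^1(\mathcal L(-D))=0$. In this range the groups $H^0(\mathcal L(-D))$ form a vector bundle on $J^n$, and $U^{(n)}\to J^n$ is a torsor under it. So this morphism induces an isomorphism of motives.

Our hypothesis places both $n-1$ and $n$ in that range. The morphism $x$ covers the isomorphism $T\times J^{n-1}\to T\times J^n$ given by translation by $u(t)$. Hence its cone is zero.
\end{proof}

\begin{prop}\label{prop:class}
For every non-empty open $U\subseteq Y$ and every $m\geq1$, there is a morphism $\unit\to N_{pm}(U)[2m]$ which is split modulo $Y$.
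\end{prop}

\begin{proof}
The term of $N_{pm}(U)$ in position $s=(2m,0,0,\dots)$ is $U^{(0)}=\Spec(K)$. All differentials leaving it have target zero, so it is a subcomplex. We take its inclusion as our morphism.

The terms of $N_{pm}(Y)$ with $s_a>0$ for some $a\geq1$ also form a subcomplex. The quotient, shifted by $2m$, is the complex of smooth projective schemes
\[R=\Bigl(Y^{(pm)}\xrightarrow{\ \partial_1\ }Y^{(pm-1)}\xrightarrow{\ \partial_1^{p-1}\ }Y^{(pm-p)}\longrightarrow\cdots\longrightarrow Y^{(p-1)}\xrightarrow{\ \partial_1^{p-1}\ }Y^{(0)}\Bigr).\]
Its last differential factors through $\partial_1:Y^{(1)}\to Y^{(0)}$, which is the structure morphism of $Y$. The composite $N_{pm}(U)[2m]\to N_{pm}(Y)[2m]\to R$ is as required by Definition \ref{def:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:koszul}]
Let $U_1,U_2\subseteq Y$ be the complements of two distinct closed points. For $m$ large, put
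\[N=N_{pm}(U_1)[2m]\otimes N_{pm}(U_2)[2m].\]
Let $c$ be the tensor product of the two morphisms from Proposition \ref{prop:class}. It is split modulo $Y$. By Proposition \ref{prop:vanishing}, $N$ annihilates $M(U_1)$, $M(U_2)$ and $M(U_1\cap U_2)$. By the Mayer--Vietoris triangle, it annihilates $M(Y)$.
\end{proof}

\section{The Nullstellensatz}

In this section we prove the following more precise form of Theorem C.

\begin{theorem}\label{thm:null}
To each curve motive $V$ over $k$ one can attach $A_V\in\DM_\gm(k)$ such that, for all curve motives $V_1,\dots,V_r$ and every Chow motive $M$, the following are equivalent.
\begin{enumerate}
\item $M\prec(V_1,\dots,V_r)$.
\item $M\in\ideal{V_1,\dots,V_r}$.
\item $A_{V_1}\otimes\dots\otimes A_{V_r}\otimes M=0$.
\end{enumerate}
In particular $A_V\otimes V=0$.
\end{theorem}

We first replace $V$ by the whole motive of a curve over a rational function field. We then bring the Koszul object of that curve back to $k$.

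\subsection{The generic curve of a projector}
Let $V$ be a direct summand of $M(C)$, where $C$ is a smooth projective geometrically connected curve. Put $\Sigma=C\times C$, and let $\pi\in\Pic(\Sigma)/p$ be the projector defining $V$. Adding a large multiple of $p$ times an ample class, we can represent $\pi$ by a very ample line bundle $\mathcal L$.

Let $H_V$ be the affine space of global sections of $\mathcal L$, and let $K_V=k(H_V)$. Let $Y_V\subseteq\Sigma_{K_V}$ be the zero locus of the generic section. It is smooth by Bertini's theorem. It is geometrically connected because it is an ample divisor on a geometrically connected smooth projective surface.

\begin{lemma}\label{lem:generic}
With this notation, the following hold.
\begin{enumerate}
\item The motive $V_{K_V}$ is a direct summand of $M(Y_V)$.
\item Let $K$ be a finitely generated purely transcendental extension of $K_V$, let $Y=(Y_V)_K$, and let $M$ be a Chow motive over $k$. Every endomorphism of $M_K$ which factors through $\epsilon_Y\otimes\id_M$ is the base change of an endomorphism of $M$ which factors through $V\otimes X$ for some Chow motive $X$ over $k$.
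\end{enumerate}
\end{lemma}

\begin{proof}
Over $K_V$, the correspondence $\pi$ is the class of $Y_V$. It is therefore the pullback along one projection $Y_V\to C$ followed by the pushforward along the other. So it factors through $M(Y_V)$, which proves (1).

For (2), write $K=k(H_V\times H')$ with $H'$ an affine space. Since $\mathcal L$ is globally generated, the incidence variety
\[\mathcal Y=\{(s,h,z)\in H_V\times H'\times\Sigma\mid s(z)=0\}\]
is a vector bundle over $\Sigma$. Its generic fibre over $H_V\times H'$ is $Y$. By homotopy invariance and localisation, the pullback
\[\Ch^*(W\times\Sigma)\xrightarrow{\ \sim\ }\Ch^*(W\times\mathcal Y)\longrightarrow\Ch^*(W_K\times_KY)\]
is surjective for every smooth projective $k$-scheme $W$. Let $\iota^*:M(\Sigma_K)\{-1\}\to M(Y)$ be the Gysin morphism. Passing to direct summands, we see that every morphism $M_K\to M(Y)\otimes M_K$ has the form $(\iota^*\otimes\id)\circ\psi_K$, for some
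\[\psi:M\longrightarrow M(\Sigma)\{-1\}\otimes M\]
defined over $k$.

The composite $\epsilon_Y\circ\iota^*$ is given by the class of $Y$ in $\Sigma_K$. It is thus the base change of the morphism $M(C)\otimes M(C)\{-1\}\to\unit$ given by $\pi$. That morphism is $\pi\otimes\id$ followed by the duality pairing, so it factors through $V\otimes M(C)\{-1\}$. This proves (2), with $X=M(C)\{-1\}\otimes M$.
\end{proof}

\subsection{Returning to the base field}
Let $c_V:\unit\to N_V$ be the morphism in $\DM_\gm(K_V)$ attached to $Y_V$ by Theorem \ref{thm:koszul}. By Lemma \ref{lem:generic} (1), $N_V\otimes V_{K_V}=0$. As $N_V^\vee$ is a retract of $N_V^\vee\otimes N_V\otimes N_V^\vee$, we also have $N_V^\vee\otimes V_{K_V}=0$.

By (M4), there is a non-empty open subscheme $T_V\subseteq H_V$ over which $c_V^\vee:N_V^\vee\to\unit$ extends to a morphism of compact motives
\[a_V:\mathcal A_V\longrightarrow\unit.\]
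Let $f_V:T_V\to\Spec(k)$ be the structure morphism. After shrinking $T_V$, we may assume that $\mathcal A_V\otimes f_V^*V=0$. We define
\[A_V=(f_V)_\#\mathcal A_V\in\DM_\gm(k).\]

\begin{proof}[Proof of Theorem \ref{thm:null}]
It is clear that (1) implies (2). The projection formula gives $A_V\otimes V=0$. The objects annihilated by a given motive form a tt-ideal, so (2) implies (3).

Assume (3). Let $T=T_{V_1}\times\dots\times T_{V_r}$, with structure morphism $f$ and function field $K$. Let $a:\mathcal A\to\unit$ be the external product of the morphisms $a_{V_j}$. By (M3),
\[\Hom(\mathcal A\otimes f^*M,f^*M)\cong\Hom(A_{V_1}\otimes\dots\otimes A_{V_r}\otimes M,M)=0.\]
In particular $a\otimes\id_M=0$. Restricting to $K$ and taking the adjoint morphism, we obtain $c\otimes\id_{M_K}=0$, where $c=\bigotimes_j(c_{V_j})_K$.

The morphism $c$ is split modulo $Y_1\sqcup\dots\sqcup Y_r$, where $Y_j=(Y_{V_j})_K$. By Lemma \ref{lem:detect}, the identity of $M_K$ is a sum of $r$ endomorphisms, the $j$-th of which factors through $\epsilon_{Y_j}\otimes\id_M$. The field $K$ is purely transcendental over each $K_{V_j}$. Lemma \ref{lem:generic} (2) therefore gives endomorphisms $\varphi_j$ of $M$, factoring through Chow motives $V_j\otimes X_j$, such that $\sum_j\varphi_j$ becomes the identity over $K$. Chow groups are unchanged by purely transcendental extensions. Hence $\sum_j\varphi_j=\id_M$, which proves (1).
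\end{proof}

\begin{proof}[Proof of Corollary D]
Consider the motives $A_V$, for all curve motives $V\in\mathcal P$, together with all Chow motives outside $\mathcal P$. A finite tensor product of these has the form $A_{V_1}\otimes\dots\otimes A_{V_r}\otimes M$, with $V_j\in\mathcal P$ and with $M\notin\mathcal P$ a Chow motive. It is non-zero by Theorem \ref{thm:null}. By Lemma \ref{lem:fip}, some closed point $\mathcal Q$ contains none of these motives, and this gives (2). If $V\in\mathcal P$ is a curve motive, then $A_V\otimes V=0$ and $A_V\notin\mathcal Q$, so $V\in\mathcal Q$. This gives (1).
\end{proof}

\begin{cor}
A curve motive $V$ is annihilated by some non-zero geometric motive if and only if every endomorphism of $V$ has trace zero.
\end{cor}

\begin{proof}
If some trace is non-zero, then $\unit$ is a summand of $V\otimes V^\vee$, and only the zero motive annihilates $V$. Otherwise $\unit\not\prec(V)$, so $A_V\neq0$ by Theorem \ref{thm:null}.
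\end{proof}

\section{Independent curves}

\begin{definition}
A family $(V_i)_{i\in I}$ of Chow motives over an algebraically closed field is \emph{independent} if
\[\bigotimes_{i\in T}V_i\not\prec(V_j)_{j\in S}\]
for all disjoint finite subsets $S,T\subseteq I$. The set $T$ is allowed to be empty.
\end{definition}

The main result of this section is the following.

\begin{theorem}\label{thm:independent}
There is a family $(V_i)_{i\in I}$ of Chow motives over $k$, with $|I|=\kappa$, which becomes independent over $\overline k$. Each $V_i$ has the form $h_1(D_i)$, regarded as a motive over $k$, where $D_i$ is a pointed curve of genus $p$ over a finite separable extension $k_i$ of $k$.
\end{theorem}

Note that $(V_i)_{\overline k}$ is the direct sum of the curve motives $h_1(D_i^\sigma)$, where $\sigma$ runs over the $k$-embeddings of $k_i$ into $\overline k$. We begin over the algebraic closure of a finite field, and then remove the assumption on the base field.

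\subsection{Curves over finite fields}
Fix a prime $\ell\neq p$.

\begin{lemma}\label{lem:frobenius}
Let $n\geq3$ be prime to $\ell$, and let $\gamma\in\Sp_{2p}(\Z/n)$. There are an even power $q$ of $\ell$ with $\sqrt q\equiv1\pmod n$, and a curve $C$ of genus $p$ over $\F_q$, such that Frobenius acts on $H^1(C_{\overline\F_\ell},\Z/n)$ by $\gamma$ in a suitable basis.
\end{lemma}

\begin{proof}
Choose an even power $q_0$ of $\ell$ with $\sqrt{q_0}\equiv1\pmod n$, and a primitive $n$-th root of unity in $\F_{q_0}$. Let $\Lambda$ be the standard symplectic module $(\Z/n)^{2p}$, on which the Frobenius of $\F_{q_0}$ acts by $\gamma$. Curves of genus $p$ with a symplectic isomorphism $H^1\cong\Lambda$ are classified by a twisted form of the fine moduli scheme of curves with symplectic level $n$ structure. This scheme is geometrically irreducible \cite[\S5]{DM69}. By \cite{LW54}, it has a point over $\F_{q_0^m}$ for all large $m$. Take such an $m$ with $\gamma^m=\gamma$, and put $q=q_0^m$.
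\end{proof}

For a curve $C$ of genus $p$ over $\F_q$, with $q$ a square, the eigenvalues of Frobenius on $H^1$ can be written as $\sqrt q\,\beta_a^{\pm1}$ for $a=1,\dots,p$. We call $\beta_1,\dots,\beta_p\in\overline\Q$ the \emph{normalised eigenvalues}.

\begin{lemma}\label{lem:sequence}
There are curves $C_1,C_2,\dots$ of genus $p$ over finite fields $\F_{q_1},\F_{q_2},\dots$ of characteristic $\ell$, with each $q_j$ a square and $\sqrt{q_j}\equiv1\pmod p$, such that
\begin{enumerate}
\item Frobenius has order $p$ on $H^1((C_j)_{\overline\F_\ell},\F_p)$, and makes it a free $\F_p[\Z/p]$-module;
\item the normalised eigenvalues $\beta_{j,a}$, for $j\geq1$ and $1\leq a\leq p$, are multiplicatively independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $C_1,\dots,C_{j-1}$ have been chosen, and let $E$ be the number field generated by their normalised eigenvalues. Choose distinct primes $r_1,r_2>2p+1$, different from $\ell$, which split completely in $E$. Apply Lemma \ref{lem:frobenius} with $n=pr_1r_2$ and the element $\gamma$ with the following components.
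\begin{itemize}
\item Modulo $p$, take $\operatorname{diag}(u,u)$, where $u$ is the permutation matrix of a $p$-cycle. It is symplectic because $u$ is orthogonal.
\item Modulo $r_1$, take an element with irreducible characteristic polynomial, such as a generator of a cyclic maximal torus of order $r_1^p+1$.
\item Modulo $r_2$, take an element of $\operatorname{SL}_2(\F_{r_2})^p$ with separable characteristic polynomial, having one irreducible quadratic factor and $2p-2$ linear factors.
\end{itemize}
The resulting curve $C_j$ satisfies (1). Let $P\in\Z[t]$ be its characteristic polynomial of Frobenius, and let $G$ be the Galois group of $P$ over $E$. Reduction at a prime above $r_1$ shows that $G$ is transitive on the $2p$ roots. Reduction at a prime above $r_2$ shows that $G$ contains a transposition.

The group $G$ commutes with the involution $\alpha\mapsto q_j/\alpha$ of the roots, which has no fixed point because $P$ is irreducible. So the transposition exchanges some root $\alpha$ with $q_j/\alpha$. By transitivity, for every $a$ there is $\sigma_a\in G$ which inverts $\beta_{j,a}$ and fixes $\beta_{j,b}$ for all $b\neq a$.

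Suppose that $\prod_a\beta_{j,a}^{n_a}\in E$, with $n_a\neq0$ for some $a$. Applying $\sigma_a$ gives $\beta_{j,a}^{2n_a}=1$. Then a root of $P$ lies in a cyclotomic extension of $E$, so $G$ is abelian. A transitive abelian permutation group acts freely, but $\sigma_a$ fixes $2p-2>0$ roots. This contradiction proves (2) by induction.
\end{proof}

\begin{prop}\label{prop:finite}
The motives $h_1(C_j)$, for $j\geq1$, are independent over $\overline\F_\ell$.
\end{prop}

\begin{proof}
We work over $\overline\F_\ell$. Let $\theta_j$ be the automorphism of $H^1(C_j,\Z_p)$ given by Frobenius divided by $\sqrt{q_j}$. It preserves the cup product pairing and agrees with Frobenius modulo $p$. Let it act trivially on $H^0(C_j)$ and $H^2(C_j)$, on Tate twists, and on the cohomology of $C_i$ for $i\neq j$. If $W$ is a finite product of the curves $C_i$, with repetitions allowed, the K\"unneth formula gives commuting actions of the $\theta_j$ on the torsion-free ring $H^*(W,\Z_p)$. These actions respect Poincar\'e duality.

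We claim that each $\theta_j$ fixes the class of every algebraic cycle on $W$. The cycle is defined over a finite field which has some degree $m_i\geq1$ over $\F_{q_i}$, for each of the finitely many indices $i$ involved. Invariance under the Frobenius of this field says that the class is fixed by $\prod_i\theta_i^{m_i}$. Over $\overline\Q_p$, the $\theta_i$ are simultaneously diagonalisable, and the eigenvalues of $\theta_i$ are Laurent monomials in $\beta_{i,1},\dots,\beta_{i,p}$. By Lemma \ref{lem:sequence} (2), the product $\prod_i\theta_i^{m_i}$ is trivial on a joint eigenspace only if each $\theta_i$ is. This proves the claim.

Let $S$ and $T$ be disjoint finite sets of indices, and put $\theta=\prod_{j\in S}\theta_j$. Modulo $p$, it defines an action of $\Z/p$. Every cycle modulo $p$ lifts to an integral cycle. By the claim, $H^*(-,\F_p)$ is therefore an additive functor with values in $\F_p[\Z/p]$-modules, compatible with tensor products, on the rigid subcategory of Chow motives generated by the curves $C_i$.

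For $j\in S$ this functor takes $h_1(C_j)$ to a free module. It therefore takes the source of \eqref{eq:evaluation} to a free module. It takes $M=\bigotimes_{i\in T}h_1(C_i)$ to a non-zero trivial module, which is not projective. Hence \eqref{eq:evaluation} has no section.
\end{proof}

\subsection{Removing the assumption on the base field}
Let $k_0$ be the prime field of $k$. Let $\ell$ be the characteristic of $k$ if this is positive, and any prime different from $p$ otherwise. Let $\mathcal H$ be the scheme of tricanonically embedded smooth curves of genus $p$. It is smooth over $\Z$ with geometrically irreducible fibres \cite{DM69}.

We use the following case of a theorem of Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB89}. Let $X$ be a smooth geometrically irreducible variety over $\Q$, let $L/\Q_\ell$ be a finite Galois extension, and let $\Omega\subseteq X(L)$ be non-empty, open and Galois stable. Then $X$ has a point over a number field whose image under every embedding into $\overline\Q_\ell$ lies in $\Omega$.

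\begin{proof}[Proof of Theorem \ref{thm:independent}]
We distinguish three cases.

\emph{Case 1: $k$ is countable of positive characteristic.} Let $D_j$ be the base change of $C_j$ to a finite extension of constants of $k$ over which it is defined and has a point. The conjugates of $D_j$ are Frobenius twists of $C_j$. Relative Frobenius is radicial of degree prime to $p$, so it induces isomorphisms on motives. Thus $(V_j)_{\overline k}$ is a sum of copies of $h_1(C_j)_{\overline k}$. Independence follows from Proposition \ref{prop:finite} and from Lemma \ref{lem:specialisation} with $B=\Spec(\overline\F_\ell)$.

\emph{Case 2: $k$ is countable of characteristic zero.} Choose a point of $\mathcal H(\F_{q_j})$ representing $C_j$. Let $\Omega$ be the set of points of $\mathcal H$ over the Witt vectors of $\F_{q_j}$ which reduce to a Galois conjugate of this point. It is non-empty because $\mathcal H$ is smooth. Moret-Bailly's theorem gives a curve over a number field all of whose conjugates have good reduction at a fixed place of $\overline\Q$ above $\ell$, the reductions being Frobenius twists of $C_j$. Let $D_j$ be its base change to a finite extension of $k$ over which it has a point. By Lemma \ref{lem:specialisation}, a failure of independence over $\overline k$ would specialise to one over $\overline\F_\ell$. This is excluded by Proposition \ref{prop:finite}.

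\emph{Case 3: $k$ is uncountable.} Let $d=\dim\mathcal H_{k_0}$. Partition a transcendence basis of $k/k_0$ into subsets $t_i$ of size $d$, indexed by a set $I$ of cardinality $\kappa$. Choosing a separating transcendence basis, view $k_0(\mathcal H)$ as a finite separable extension of $k_0(t_i)$. Let $D_i$ be the base change of the universal curve to a finite separable extension of $k$ which contains this field and over which the curve has a point. Each conjugate of $D_i$ is defined over $\overline{k_0(t_i)}$ and lies over the generic point of $\mathcal H_{k_0}$.

There is a curve $C_0$ of genus $p$ over $\overline k_0$ such that $h_1(C_0)$ has an endomorphism of non-zero trace. In characteristic zero, take $y^2=x^{2p+1}+1$. Multiplying $x$ by a primitive $(2p+1)$-th root of unity gives an automorphism with trace $-1$ on $H^1$. In positive characteristic, apply Lemma \ref{lem:frobenius} with $p\mid n$ and with $\gamma$ of non-zero trace modulo $p$, and use the Frobenius endomorphism.

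Suppose that independence fails for disjoint finite sets $S,T\subseteq I$. Choose one conjugate of $D_i$ for each $i\in T$, and denote it again by $D_i$. Then over $\overline k$ we have
\[\bigotimes_{i\in T}h_1(D_i)\prec\bigl(h_1(D_j^\sigma)\bigr)_{j\in S,\,\sigma}.\]
The curves on the right are defined over the algebraic closure $k_S$ of $k_0(t_j\mid j\in S)$. The tuple $(D_i)_{i\in T}$ has transcendence degree $d|T|$ over $k_S$, so it lies over the generic point of $(\mathcal H_{k_S})^T$. By Lemma \ref{lem:specialisation}, we may specialise every $D_i$ with $i\in T$ to $C_0$, while keeping the right-hand side fixed.

Since $\unit$ is a summand of $h_1(C_0)\otimes h_1(C_0)^\vee$, we obtain $\unit\prec(h_1(D_j^\sigma))_{j,\sigma}$ over $k_S$. Hence $\unit\prec(h_1(D_j^\sigma))$ for a single pair $(j,\sigma)$. The curve $D_j^\sigma$ is generic, so we can apply Lemma \ref{lem:specialisation} again and specialise it to $C_1$. Here we take $B=\mathcal H_{k_0}$ in positive characteristic, and $B=\mathcal H_{\Z[1/p]}$ in characteristic zero. We find $\unit\prec(h_1(C_1))$ over $\overline\F_\ell$, contradicting Proposition \ref{prop:finite}.
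\end{proof}

\section{The closed points of the spectrum of geometric motives}

Fix a family $(V_i)_{i\in I}$ as in Theorem \ref{thm:independent}. The results of the last two sections combine as follows.

\begin{prop}\label{prop:boolean}
There are motives $A_i\in\DM_\gm(k)$, for $i\in I$, such that $A_i\otimes V_i=0$ and
\[\bigotimes_{j\in S}A_j\otimes\bigotimes_{i\in T}V_i\otimes M(X)\neq0\]
for all disjoint finite subsets $S,T\subseteq I$ and every non-empty smooth projective $k$-scheme $X$.
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:null} over $\overline k$, and put $\overline A_i=\bigotimes_\sigma A_{h_1(D_i^\sigma)}$. This motive annihilates $(V_i)_{\overline k}$. By the same theorem and by independence,
\begin{equation}\label{eq:nonzero}
\bigotimes_{j\in S}\overline A_j\otimes\bigotimes_{i\in T}(V_i)_{\overline k}\neq0.
\end{equation}
By (M4), $\overline A_i$ descends to a motive $A_i'$ over a finite separable extension $k'$ of $k$, with $A_i'\otimes(V_i)_{k'}=0$. Let $A_i=f_\#A_i'$, where $f:\Spec(k')\to\Spec(k)$. The projection formula gives $A_i\otimes V_i=0$.

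Over $\overline k$, the motive $A_i$ becomes the sum of the conjugates of $A_i'$, one of which is $\overline A_i$. Also $M(X)$ acquires the summand $\unit$. So the base change of the tensor product in the statement has \eqref{eq:nonzero} as a direct summand.
\end{proof}

\subsection{Finite coefficients}

\begin{proof}[Proof of Theorem A]
Define the closed subspace
\[Z=\bigcap_X\supp(M(X))\ \cap\ \bigcap_{i\in I}\bigl(\supp(A_i)\cup\supp(V_i)\bigr),\]
where $X$ runs over the non-empty smooth projective $k$-schemes. Since $A_i\otimes V_i=0$, the space $Z$ is the disjoint union of its closed subsets $Z\cap\supp(A_i)$ and $Z\cap\supp(V_i)$. Let $\chi_i$ be $0$ on the first and $1$ on the second. We obtain a continuous map
\[\chi=(\chi_i)_{i\in I}:Z\longrightarrow\{0,1\}^I.\]
Its fibre over $(e_i)_{i\in I}$ is the intersection of the supports of all the $M(X)$, of the $A_i$ with $e_i=0$, and of the $V_i$ with $e_i=1$. By Proposition \ref{prop:boolean} and Lemma \ref{lem:fip}, this fibre contains a closed point of $\Spc(\DM_\gm(k))$. This proves (1), and shows that there are at least $2^\kappa$ closed points.

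Up to isomorphism there are at most $\kappa$ smooth $k$-schemes of finite type, and their higher Chow groups have cardinality at most $\kappa$. It follows that $\DM_\gm(k)$ has at most $\kappa$ isomorphism classes of objects, and so at most $2^\kappa$ prime ideals.

The first assertion of (2) holds by construction. Suppose that $\operatorname{char}(k)=0$ and that an isotropic point $a_E$ lies in $Z$. The ideal $a_E$ contains $M(X)$ whenever $X_E$ has no zero-cycle of degree prime to $p$. So every non-empty smooth projective $X$ has such a zero-cycle over $E$, as it does over $\overline k$. By \cite[Theorem 5.13]{Vis24}, $a_E=a_{\overline k}$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Choose distinct indices $i_1,i_2,\ldots\in I$, and put
\[X_n=A_{i_1}\otimes\dots\otimes A_{i_{n-1}}\otimes V_{i_n}.\]
By Proposition \ref{prop:boolean}, these motives are non-zero and $X_m\otimes X_n=0$ for $m<n$. A tt-functor to a local tt-category is non-zero on at most one of them. Given $r$ such functors, one of $X_1,\dots,X_{r+1}$ is therefore killed by all of them. Finally, a subspace of a Noetherian space has finitely many connected components, whereas $Z$ has infinitely many.
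\end{proof}

\subsection{Integral coefficients}\label{sec:integral}
Let $e$ be the exponential characteristic of $k$.

\begin{cor}\label{cor:integral}
For each prime $p\neq e$, the closed subset $\supp(\cone(p))$ of $\Spc(\DM_\gm(k;\Z[1/e]))$ contains exactly $2^\kappa$ closed points.
\end{cor}

\begin{proof}
Let $F:\DM(k;\Z[1/e])\to\DM(k;\F_p)$ be the change of coefficients. Its target is the category of modules over $\unit/p$, and its right adjoint $G$ is the forgetful functor. The functor $G$ preserves compact objects and satisfies the projection formula.

Each $V_i$ is the image under $F$ of an integral Chow motive $\widetilde V_i$, and
\[G(A_i)\otimes\widetilde V_i\simeq G(A_i\otimes V_i)=0.\]
The bar resolution shows that $A_i$ lies in the localising subcategory generated by $FG(A_i)$. Thus any motive annihilated by $FG(A_i)$ is annihilated by $A_i$. Applying $F$ and using Proposition \ref{prop:boolean}, we find
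\[\bigotimes_{j\in S}G(A_j)\otimes\bigotimes_{i\in T}\widetilde V_i\otimes\cone(p)\neq0\]
for all disjoint finite $S,T\subseteq I$. Both bounds now follow as in the proof of Theorem A.
\end{proof}

\begin{remark}
We do not know whether Corollary D holds with all Chow motives in place of curve motives, that is, whether every prime ideal of Chow motives is the restriction of a closed point. Our argument uses dimension one in two places. The projector of a curve motive is a divisor class (Lemma \ref{lem:generic}), and the motives of the symmetric powers of a pointed affine curve stabilise (Proposition \ref{prop:vanishing}).
\end{remark}

\end{document}
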